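\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[breaklinks=true,colorlinks=true]{hyperref}

\newcommand \al{\alpha}
\newcommand \la{\lambda}
\newcommand \on{\overline{\nabla}}
\newcommand \tM{\overline{M}}
\newcommand \tR{\overline{R}}
\newcommand \cR{\mathcal{R}}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \Span{\operatorname{Span}}
\newcommand \id{\operatorname{id}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \grad{\operatorname{grad}}
\newcommand \Div{\operatorname{div}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \gv{\mathfrak{v}}
\newcommand \gz{\mathfrak{z}}
\newcommand \ga{\mathfrak{a}}
\newcommand \gs{\mathfrak{s}}
\newcommand \gp{\mathfrak{p}}
\newcommand \gq{\mathfrak{q}}
\newcommand \gh{\mathfrak{h}}
\newcommand \rJ{\mathrm{J}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
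\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[No Einstein hypersurfaces in Damek-Ricci spaces]{A short proof that Damek-Ricci spaces have no Einstein hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Nikolayevsky and Park proved that a hypersurface of a Damek-Ricci space is never Einstein. We give a short proof of their theorem. It needs no computer algebra and no list of exceptional Clifford modules, and it does not assume the result for symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

For a hypersurface of an Einstein manifold, being Einstein is a heavily overdetermined condition: it forces the normal Jacobi operator to be a quadratic polynomial in the shape operator. The solutions in spaces of constant curvature were found by Fialkow \cite{Fia}. There are none in the complex hyperbolic spaces \cite{Mon}, \cite[Theorem~8.69]{CR}, in the quaternionic hyperbolic spaces \cite{OP}, or in the Cayley hyperbolic plane \cite{KNP1}. Irreducible symmetric spaces of higher rank were treated by Nikolayevsky and Park \cite{NP}.

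The complex, quaternionic and Cayley hyperbolic spaces are the symmetric members of a much larger family of harmonic Einstein solvmanifolds, the \emph{Damek-Ricci spaces} (see \cite{BTV} and Section~\ref{ss:DR}). Kim, Nikolayevsky and Park extended the nonexistence result to the whole family.

\begin{theorem}[\cite{KNP2}] \label{th:main}
No hypersurface of a Damek-Ricci space is Einstein.
\end{theorem}

The statement is local. To our knowledge, the proof in \cite{KNP2} is the only one available. It takes the symmetric case as known, and its main part has two stages. The first shows that a certain eigenvector of the normal Jacobi operator is principal, which requires a separate study of Clifford modules of several small dimensions. The second substitutes explicit eigenvectors into the Codazzi equation and reaches a contradiction by a computer-assisted elimination.

Our proof needs neither stage. We first show that the mean curvature $H$ is constant. A general identity (Lemma~\ref{l:key}) then expresses certain derivatives of a principal curvature $\la$ through the ambient curvature. In the main case, the normal Jacobi operator has three eigenvalues $\al$ which solve one cubic equation $p(\al)=q$, where $q$ is a positive function on the hypersurface. For each of them, the identity gives
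\[
  B(q)=2s(2s-3H)(H-2\la)\,q,
\]
where $B$ is a fixed tangent field and $s$ is the component of the unit normal orthogonal to the nilradical. Only $\la$ depends on the choice of the root. Hence $s(2s-3H)=0$, so $s$ is constant, and this is excluded in a few lines. The eigenvectors belonging to the three roots are never computed.

We keep the framework of \cite{KNP2}: the contracted Gauss equation, the spectral description of the Jacobi operator from \cite{BTV}, and the use of totally geodesic symmetric subgroups. Other borrowed steps are credited where they occur. The main new ingredients are the argument just outlined and the divergence argument in Section~\ref{ss:special}. Section~\ref{ss:sym} gives a uniform proof for the symmetric spaces; a reader who accepts the results quoted in the first paragraph can omit it.

\section{Preliminaries}
\label{s:pre}

\subsection{Einstein condition}
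\label{ss:Ein}

Let $M$ be a connected smooth Einstein hypersurface, of dimension at least $3$, in an Einstein manifold $\tM$. Barred symbols refer to $\tM$. We write $\tR(T_1,T_2,T_3,T_4)=\<\tR(T_1,T_2)T_3,T_4\>$ and $\tR_{T}=\tR(\cdot,T)T$. Let $\xi$ be a unit normal field, $S=-\on\xi$ the shape operator, $H=\Tr S$, and $\cR$ the restriction of $\tR_\xi$ to $TM$. The contracted Gauss equation and the Codazzi equation are
\begin{gather}
  \cR=HS-S^2+C\id, \label{eq:Gauss}\\
  \tR(X,X',W,\xi)=\<(\nabla_XS)X'-(\nabla_{X'}S)X,W\>, \label{eq:Codazzi}
\end{gather}
where $C$ is a constant. By \eqref{eq:Gauss}, the $\al$-eigenspace $L_\al$ of $\cR$ is $S$-invariant, and the principal curvatures on it satisfy
\begin{equation}\label{eq:quad}
  \al=H\la-\la^2+C.
\end{equation}
So there are at most two of them, and if there are two, their sum is $H$. If $\nu$ and $\la$ are principal curvatures on $L_{-1}$ and $L_{-1/4}$ respectively, then
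\begin{equation}\label{eq:diff}
  (\nu-\la)(\nu+\la-H)=\tfrac34.
\end{equation}

We freely replace $M$ by a connected open subset. In particular, we assume that the eigenvalues of the symmetric operators under consideration have constant multiplicities, so that eigenvalues and eigenspaces are smooth.

For tangent vectors $W,X,X'$, the definition of $\cR$ gives
\begin{equation}\label{eq:dR}
\begin{split}
  \<(\nabla_W\cR)X,X'\>={}&(\on_W\tR)(X,\xi,\xi,X')\\
  &-\tR(X,SW,\xi,X')-\tR(X,\xi,SW,X').
\end{split}
\end{equation}
Let $X$ be a unit field with $SX=\la X$, and put $r(W)=\<\tR_X\xi,W\>$. Since $\<(\nabla_WS)X,X\>=W(\la)$, equation \eqref{eq:Codazzi} gives
\begin{equation}\label{eq:CodX}
  \<(\nabla_XS)X,W\>=W(\la)-r(W).
\end{equation}
Summing over a principal frame, and using that $\tM$ is Einstein, we get $\Div S=\grad H$.

\begin{lemma}\label{l:key}
If $H$ is constant, then for every tangent vector $W$, the derivative of $\la$ along $HW-2SW$ equals
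\[
  2(\on_X\tR)(X,\xi,\xi,W)-(\on_W\tR)(X,\xi,\xi,X)+2H\,r(W).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Gauss}, we have $(\nabla_X\cR)X=(H-\la-S)(\nabla_XS)X$ and $\<(\nabla_W\cR)X,X\>=(H-2\la)W(\la)$. In view of \eqref{eq:dR} and \eqref{eq:CodX}, these become
\begin{gather*}
  (H-\la)\big(W(\la)-r(W)\big)-(SW)(\la)+r(SW)=(\on_X\tR)(X,\xi,\xi,W)+\la r(W),\\
  (H-2\la)W(\la)=(\on_W\tR)(X,\xi,\xi,X)-2r(SW).
\end{gather*}
Subtract the second equation from twice the first. The terms $r(SW)$ and $\la r(W)$ cancel, and the claim follows.
\end{proof}

\subsection{Damek-Ricci spaces}
\label{ss:DR}

Let $\gs=\gv\oplus\gz\oplus\ga$ be an orthogonal sum of nonzero Euclidean spaces, with $\ga=\br A$ and $\|A\|=1$. Let $Z\mapsto J_Z$ be a linear map $\gz\to\mathfrak{so}(\gv)$ such that $J_Z^2=-\|Z\|^2\id$, and let $D$ be the operator equal to $\frac12$ on $\gv$, to $1$ on $\gz$ and to $0$ on $\ga$. Define a Lie bracket by
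\[
  \operatorname{ad}_A=D,\quad [\gv\oplus\gz,\gz]=0,\quad [\gv,\gv]\subset\gz,\quad \<[U,V],Z\>=\<J_ZU,V\>,
\]
for $U,V\in\gv$, $Z\in\gz$. Note that $[U,J_ZU]=\|U\|^2Z$. The simply connected group $\tM$ of $\gs$, with its left-invariant metric, is a \emph{Damek-Ricci space}. It is Einstein. We identify its tangent spaces with $\gs$ and write $\widetilde T$ for the left-invariant extension of a vector $T$.

For $T=V+Y+sA$ and $T'=U+Z+tA$, with $U,V\in\gv$ and $Y,Z\in\gz$, one has
\begin{gather}
  \on_T\widetilde{T'}=-\tfrac12J_ZV-\tfrac12J_YU+\tfrac12[V,U]-tDT+\<DT,T'\>A, \label{eq:nabla}\\
  (\on_T\tR)(T',T)T=\tfrac32\big(J_{[U,V]}J_YV+J_{[U,J_YV]}V-\<U,V\>J_YV-\<U,J_YV\>V\big); \label{eq:nablaR}
\end{gather}
see \cite[\S 4.1.6, \S 4.1.8]{BTV} (the second formula is reproduced in \cite[Section~2.2]{KNP1}). By \eqref{eq:nabla}, $\on_TA=-DT$ and $\on_A\widetilde T=0$, and so
\begin{equation}\label{eq:RA}
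  \tR_A=-D^2,\qquad \tR(U,V)A=\tfrac12[U,V],\qquad \tR(U,Z)A=\tfrac14J_ZU.
\end{equation}
Moreover, for all $T,T'\in\gs$,
\begin{equation}\label{eq:nablaRA}
  \on_A\tR=0,\qquad (\on_T\tR)(T,T',T',A)=0.
\end{equation}
The first identity holds because left-invariant fields are parallel along $A$. For the second, note that $(\on_T\tR)(T,T',T',T)$ does not depend on $s$ by \eqref{eq:nablaR}, and differentiate in $s$. This is our only use of \eqref{eq:nablaR}.

\begin{remark}\label{rem:sym}
The space $\tM$ is symmetric precisely when $\dim\gz=1$, or $\dim\gz=3$ and $\prod J_{Z_i}=\pm\id$ for an orthonormal basis $\{Z_i\}$ of $\gz$, or $(\dim\gz,\dim\gv)=(7,8)$, in which case again $\prod J_{Z_i}=\pm\id$ (see \cite{BTV}). These are the complex, quaternionic and Cayley hyperbolic spaces. Their isometry groups are transitive on unit vectors, and their sectional curvatures fill $[-1,-\frac14]$.

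Suppose that nonzero subspaces $\gv'\subset\gv$ and $\gz'\subset\gz$ satisfy $[\gv',\gv']\subset\gz'$ and $J_{\gz'}\gv'\subset\gv'$. By \eqref{eq:nabla}, $\gh=\gv'\oplus\gz'\oplus\ga$ is tangent to a totally geodesic Damek-Ricci subgroup. We call $\gh$ a \emph{symmetric subalgebra} if this subgroup is a symmetric space. In that case $(\on_\gh\tR)(\gh,\gh)\gh=0$. Also, if $\xi,X\in\gh$ are orthonormal and $\tR_\xi X=\al X$, then $\tR_X\xi=\al\xi$, because $\al\in\{-1,-\frac14\}$ is an extreme value of the sectional curvature of the subgroup.
\end{remark}

Let $\xi=V+Y+sA$ be a unit vector. We use the following facts from \cite[Theorem~4.2]{BTV} on the eigenspaces $L_\al$ of $\tR_\xi$ in $\xi^\perp$.

If $Y=0$, then $\xi^\perp=L_{-1}\oplus L_{-1/4}$, where $L_{-1}=\{sZ+J_ZV \mid Z\in\gz\}$.

If $V\ne0$ and $Y\ne0$, consider the skew-symmetric operator
\[
  KZ=\|V\|^{-2}\|Y\|^{-1}[V,J_ZJ_YV]
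\]
on $\gz\cap Y^\perp$. The eigenvalues $\mu$ of $K^2$ lie in $[-1,0]$; let $\gz_\mu$ be the eigenspaces. By \cite[\S 3.1.12]{BTV},
\begin{equation}\label{eq:K}
  J_ZJ_YV=\|Y\|J_{KZ}V\qquad\text{for } Z\in\gz_{-1}.
\end{equation}
The space $\gs$ is the orthogonal sum of the $\tR_\xi$-invariant subspaces
\begin{gather*}
  \gs_4=\Span(V,J_YV,Y,A),\qquad \gp=\gv\cap(J_\gz V+J_\gz J_YV)^\perp,\\
  \gq_\mu=\gz_\mu+J_{\gz_\mu}V+J_{\gz_\mu}J_YV.
\end{gather*}
Here $\gs_4$ is a symmetric subalgebra, tangent to $\bc H^2$, and $\gp$ is $J_Y$-invariant. With $T^0=J_YV+sY-\|Y\|^2A$,
\begin{equation}\label{eq:L}
\begin{split}
  L_{-1}&=\br T^0\oplus\{(\|V\|^2-1)Z+J_{\|Y\|KZ-sZ}V \mid Z\in\gz_{-1}\},\\
  L_{-1/4}&=(\gs_4\cap\{\xi,T^0\}^\perp)\oplus\gp\oplus\{\|V\|^2Z+J_{\|Y\|KZ-sZ}V \mid Z\in\gz_{-1}\}.
\end{split}
\end{equation}
For $\mu\ne-1$, the eigenvalues of $\tR_\xi$ on $\gq_\mu$ are exactly the roots of
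\begin{equation}\label{eq:cubic}
  p(\al)=q,\qquad p(\al)=(\al+1)(\al+\tfrac14)^2,\quad q=\tfrac{27}{64}\|V\|^4\|Y\|^2(1+\mu).
\end{equation}
These roots are greater than $-1$, and since a root $\al$ determines $\mu$, we have $L_\al\subset\gq_\mu$. The critical values of $p$ are $0$ and $\frac1{16}$. If $s\ne0$, then $0<q<\frac1{16}$, so there are three distinct roots.

\section{Proof of Theorem~\ref{th:main}}
\label{s:proof}

Suppose that $M$ is an Einstein hypersurface of a Damek-Ricci space $\tM$. We regard its unit normal $\xi=V+Y+sA$ as a map $M\to\gs$, whose differential is
\begin{equation}\label{eq:dxi}
  d\xi(W)=-SW-\on_W\widetilde\xi.
\end{equation}
Let $A^\top=A-s\xi$ be the tangential part of $A$, and put $u=\<D\xi,\xi\>=\frac12\|V\|^2+\|Y\|^2$. From $s=\<\xi,A\>$ and \eqref{eq:nabla} we get
\begin{equation}\label{eq:grads}
  \grad s=-SA^\top-D\xi+u\xi,\qquad \on_\xi\widetilde\xi=-J_YV-sD\xi+uA.
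\end{equation}

If $V$ vanishes on an open set, then the left-invariant fields from $\gv$ are tangent to $M$ there. So are their brackets, which span $\gz$, and hence $Y$ vanishes too. Thus we may assume either that $Y\equiv0$ (Section~\ref{ss:special}), or that $V$ and $Y$ vanish nowhere. The latter case is treated in Section~\ref{ss:gen} for non-symmetric $\tM$, and Section~\ref{ss:sym} covers the symmetric spaces.

\subsection{Special case}
\label{ss:special}

Let $Y\equiv0$. We first find the principal curvatures, as in \cite[Lemma~1]{KNP2}. For a unit $Z\in\gz$, put $T_Z=sZ+J_ZV$. This is a unit vector, and $sT_Z$ is the projection of $Z$ to $L_{-1}$. The field $\widetilde Z$ is tangent to $M$, so $\<SZ,W\>=\<\on_W\widetilde Z,\xi\>$, and \eqref{eq:nabla} gives $SZ=sZ+\frac12J_ZV$. In other words, $(S-\frac s2)Z=\frac12T_Z$. Projecting to $L_{-1}$ and to $L_{-1/4}$ we obtain
\[
  s(S-\tfrac s2)T_Z=\tfrac12T_Z,\qquad (S-\tfrac s2)(Z-sT_Z)=0.
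\]
So $s\ne0$, and we choose the sign of $\xi$ to make $s>0$. On $L_{-1}$ the only principal curvature is $\nu=\frac{1+s^2}{2s}$. On $L_{-1/4}$ one of the principal curvatures is $\frac s2$: indeed, $Z-sT_Z\ne0$ where $V\ne0$, while $S=D$ if $V\equiv0$. Now \eqref{eq:diff} and \eqref{eq:quad} give $H=\nu-s$ and $C=\frac12(s^2-1)$. Hence $s$ and $H$ are constant.

As $\Tr S=H<\nu$, some principal curvature is negative. So there are exactly three distinct principal curvatures: $\nu$, $\frac s2$ and a negative one.

By \eqref{eq:grads}, $SA^\top=\frac12(\|V\|^2\xi-V)=\frac s2A^\top$. We also have $\Div S=0$, and $\<\nabla_XA^\top,X\>=\<sSX-DX,X\>$ for tangent $X$. Therefore, in an orthonormal frame with $SX_i=\la_iX_i$,
\[
  0=\Div\big((S-\tfrac s2)A^\top\big)=\sum\nolimits_i(\la_i-\tfrac s2)\big(s\la_i-\<DX_i,X_i\>\big).
\]
The terms with $\la_i=\frac s2$ vanish. So do those with $\la_i=\nu$, because $\<DT_Z,T_Z\>=s^2+\frac12\|V\|^2=s\nu$. The terms with $\la_i<0$ are positive, since $D\ge0$. This is a contradiction.

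\subsection{General case}
\label{ss:gen}

In this section $\tM$ is not symmetric, and $V$ and $Y$ vanish nowhere. The next lemma is essentially contained in \cite[Proposition~2]{KNP2} and its proof, where the identity $\Psi\gp=0$ and the involution $F$ below appear. We derive it directly from \eqref{eq:K}.

\begin{lemma}\label{l:sym}
At every point of $M$ the following holds.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item\label{it:sub} Each $X\in L_{-1}\cup L_{-1/4}$ lies in a symmetric subalgebra containing $\xi$.
  \item\label{it:mu} Some eigenvalue $\mu$ of $K^2$ is not $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\gz_{-1}\ne0$, and let $Z$ be a local unit section of $\gz_{-1}$. The operator $\Psi=J_ZJ_Y-\|Y\|J_{KZ}$ is skew-symmetric and anticommutes with $J_Y$, and $\Psi V=0$ by \eqref{eq:K}. We claim that also $\Psi\gp=0$.

Differentiate $\Psi V=0$ along $M$ and take the inner product with $P\in\gp$. The derivatives of $Z$ and of $\|Y\|KZ$ contribute nothing, by the definition of $\gp$. What remains is $\<\Psi\,dV+J_ZJ_{dY}V,P\>=0$. This says that
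\[
  N_P=\Psi P+[V,J_ZP]
\]
is orthogonal to the image of $d\xi$. By \eqref{eq:K}, $N_P$ is also orthogonal to $V$ and $Y$, so it is tangent to $M$. For $P,P'\in\gp$, equation \eqref{eq:dxi} now gives $\<SN_P,N_{P'}\>=\<\xi,\on_{N_P}\widetilde{N_{P'}}\>$. As $S$ is symmetric, $\<\xi,[N_P,N_{P'}]\>=0$. For $P'=J_YP$ this reads $\|Y\|^2\|\Psi P\|^2=0$, proving the claim.

Put $\gz'=\Span(Y,Z,KZ)$ and $\gz''=\gz\cap(\gz')^\perp$. The symmetric involution $F=\|Y\|^{-1}J_YJ_ZJ_{KZ}$ commutes with $J_{\gz'}$ and anticommutes with $J_{\gz''}$. Hence its $(\pm1)$-eigenspaces $\gv_\pm$ are $J_{\gz'}$-invariant and are interchanged by the nonzero elements of $J_{\gz''}$. In particular $[\gv_+,\gv_+]\subset\gz'$, and $\gh_Z=\gv_+\oplus\gz'\oplus\ga$ is a symmetric subalgebra by Remark~\ref{rem:sym}. Since $\gv_+=\ker\Psi$, it contains $\gs_4$, $\gp$ and $J_{\gz'}V$.

\eqref{it:sub} By \eqref{eq:L}, either $X\in\gh_Z$ for some unit $Z\in\gz_{-1}$, or $X\in\gs_4+\br P$ for some $P\in\gp$. In the second case take $\gs_4+\Span(P,J_YP)$, which is tangent to a complex hyperbolic space.

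\eqref{it:mu} Suppose the contrary. Then $\gz_{-1}=\gz\cap Y^\perp$, which is nonzero as $\tM$ is not symmetric, and $\gv=\gp\oplus\br V\oplus J_\gz V$ by \eqref{eq:K}. For any unit $Z\in\gz_{-1}$ it follows that
\[
  \gv_+=\gp\oplus(\br V\oplus J_{\gz'}V),\qquad \gv_-=J_{\gz''}V.
\]
Both $\gv_+$ and $\br V\oplus J_{\gz'}V$ are $J_{\gz'}$-invariant, and hence so is $\gp$. As $Z$ is arbitrary, $\gp$ is $J_\gz$-invariant. If $\gz''=0$, then $\gs=\gh_Z$. If $\gz''\ne0$, then $J_{\gz''}\gp\subset\gp\cap\gv_-=0$, so $\gp=0$ and $\dim\gz''=\dim\gv_-=\dim\gv_+=4$; thus $(\dim\gz,\dim\gv)=(7,8)$. Either way $\tM$ is symmetric, a contradiction.
\end{proof}

\begin{lemma}\label{l:H}
The mean curvature $H$ is constant.
\end{lemma}

\begin{proof}
The first step is similar to one used for symmetric spaces in \cite[Section~3]{NP}. Let $\al\in\{-1,-\frac14\}$, and let $X$ be a unit section of $L_\al$ with $SX=\la X$. By Lemma~\ref{l:sym}\eqref{it:sub} and Remark~\ref{rem:sym}, $\tR_X\xi=\al\xi$ and $(\on_X\tR)(X,\xi)\xi=0$. So \eqref{eq:dR} gives $(\nabla_X\cR)X=0$, that is, $\nabla_XX\in L_\al$. Then by \eqref{eq:CodX} and \eqref{eq:quad},
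\begin{gather}
  \grad\la=X(\la)X+(\la-S)\nabla_XX\in L_\al, \label{eq:gradla}\\
  \la\grad H=(2\la-H)\grad\la\in L_\al. \label{eq:gradH}
\end{gather}

Suppose first that $S=\la\id$ on $L_{-1/4}$. By \eqref{eq:gradla}, $\grad\la$ is a multiple of every unit $X\in L_{-1/4}$. As $\dim L_{-1/4}\ge2$, $\la$ is constant. By \eqref{eq:gradH}, it remains to exclude $\la=0$. In that case, for sections $X,X'$ of the plane field $\gs_4\cap L_{-1/4}$, equation \eqref{eq:dR} gives $(\nabla_X\cR)X'=0$. So $\nabla_XX'\in L_{-1/4}$, and $(\nabla_XS)X'=0$. Then $\tR(X,X')\xi=0$ by \eqref{eq:Codazzi}. For independent $X,X'$ this is false in $\bc H^2$, as one sees by moving $\xi$ to $A$ and using \eqref{eq:RA}.

Suppose now that there are two principal curvatures $\la,\la'$ on $L_{-1/4}$. One of them is nonzero, so $\grad H\in L_{-1/4}$. By \eqref{eq:gradH}, it suffices to show that no principal curvature on $L_{-1}$ vanishes. If one does, then $C=-1$, and \eqref{eq:quad} reads $\la_i(H-\la_i)=\al_i+1\ge0$ for each principal curvature $\la_i$ and the corresponding eigenvalue $\al_i$ of $\cR$. So all the $\la_i$ lie between $0$ and $H$. Their sum is $H=\la+\la'$, so those outside $L_{-1/4}$ are zero and have $\al_i=-1$. But by Lemma~\ref{l:sym}\eqref{it:mu} and \eqref{eq:cubic}, $\cR$ has an eigenvalue other than $-1$ and $-\frac14$, a contradiction.
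\end{proof}

We come to the main step.

\begin{proposition}\label{p:s}
We have $s(2s-3H)=0$. In particular, $s$ is constant.
\end{proposition}

\begin{proof}
We work near a point where $s\ne0$. Fix an eigenvalue $\mu\ne-1$ of $K^2$, so that $q$ in \eqref{eq:cubic} is a smooth positive function. Let $\al$ be any of the three roots of \eqref{eq:cubic}, and let $X$ be a unit section of $L_\al\subset\gq_\mu$ with $SX=\la X$.

We apply Lemma~\ref{l:key} to $W=A^\top=A-s\xi$. By \eqref{eq:nablaRA}, $(\on_X\tR)(X,\xi,\xi,W)=0$ and $\on_W\tR=-s\on_\xi\tR$. As $\tR$ is left-invariant,
\[
  (\on_\xi\tR)(X,\xi,\xi,X)=-2\al\<\on_\xi\widetilde X,X\>-2r(\on_\xi\widetilde\xi)=-2r(\on_\xi\widetilde\xi).
\]
Therefore
\begin{equation}\label{eq:Bla}
  B(\la)=2r(\eta),\quad\text{where}\quad B=HA^\top-2SA^\top,\quad \eta=HA^\top-s\on_\xi\widetilde\xi.
\end{equation}
By \eqref{eq:grads}, $\eta$ lies in $\gs_4\cap\xi^\perp$, and its components in $\gv$ and $\gz$ are
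\begin{equation}\label{eq:eta}
  (\tfrac12s^2-Hs)V+sJ_YV\qquad\text{and}\qquad (s^2-Hs)Y.
\end{equation}

To find $r(\eta)$ at a given point, take a curve $\xi_t$ of unit vectors in the fixed space $\gs_4$, with $\xi_0=\xi$ and initial velocity $\eta$. For small $t$, its components in $\gv$ and $\gz$ have the form $(a+bJ_Y)V$ and $cY$ with $c>0$. For $Z,Z'\in\gz\cap Y^\perp$ we have
\[
  \<KZ,Z'\>=\|V\|^{-2}\|Y\|^{-1}\<J_{Z'}V,J_ZJ_YV\>,\qquad J_Z(a+bJ_Y)=(a-bJ_Y)J_Z,
\]
and $a\pm bJ_Y$ are similarities of the same ratio. So $K$, $\mu$ and $\gq_\mu$ are the same for all $\xi_t$. Hence $\<p(\tR_{\xi_t})X,X\>=q_t$, where $q_t$ is given by \eqref{eq:cubic} for $\xi_t$, with $\mu$ fixed. Differentiating at $t=0$ and using \eqref{eq:eta} we find
\[
  2p'(\al)\,r(\eta)=\big(4(\tfrac12s^2-Hs)+2(s^2-Hs)\big)q=2s(2s-3H)\,q.
\]

On $M$ we have $q=p(\al)$ and $\al=H\la-\la^2+C$, with $H$ constant. So by \eqref{eq:Bla},
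\[
  B(q)=p'(\al)(H-2\la)B(\la)=2s(2s-3H)(H-2\la)\,q.
\]
Neither $B$ nor $q$ depends on the choice of the root $\al$, whereas different roots give different $\la$ by \eqref{eq:quad}. Hence $s(2s-3H)=0$.
\end{proof}

Since $s$ is constant, \eqref{eq:grads} gives $SA^\top=u\xi-D\xi$. Thus $\<SA^\top,A^\top\>=su$ and $\|SA^\top\|^2=\|D\xi\|^2-u^2$, while $\<\cR A^\top,A^\top\>=-\|D\xi\|^2$ by \eqref{eq:RA}. Substituting into \eqref{eq:Gauss} we get
\[
  u^2+Hsu+C(1-s^2)=0.
\]
So $u$ is constant, and therefore so is $\|Y\|^2=2u-1+s^2$. On the other hand, \eqref{eq:dxi} gives $d\xi(A^\top)=D\xi-u\xi+s\on_\xi\widetilde\xi$. By \eqref{eq:grads}, the $\gz$-component of this equation is
\[
  dY(A^\top)=(1-u-s^2)Y=\tfrac12\|V\|^2\,Y.
\]
Hence $A^\top(\|Y\|^2)=\|V\|^2\|Y\|^2\ne0$. This contradiction proves the theorem for all non-symmetric Damek-Ricci spaces.

\subsection{Symmetric case}
\label{ss:sym}

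Let $\tM$ be symmetric. Relation \eqref{eq:pair} and the parity argument below are also used in the proof of \cite[Proposition~2]{KNP2}. The last step is modelled on Cartan's classical argument for isoparametric hypersurfaces.

For $Z\in L_{-1}$, define an operator $\rJ_Z$ on $L_{-1/4}$ by $\<\rJ_ZU,U'\>=2\tR(U,U',\xi,Z)$. By \eqref{eq:RA}, an isometry taking $\xi$ to $A$ takes $L_{-1}$, $L_{-1/4}$ and $\rJ$ to $\gz$, $\gv$ and $J$. In particular, $\tR(U,Z)\xi=\frac14\rJ_ZU$ and $\tR(U,U')\xi\in L_{-1}$. For sections $U,U'$ of $L_{-1/4}$, equation \eqref{eq:dR} therefore gives
\begin{equation}\label{eq:conn}
  \<\nabla_UU',Z\>=\<\rJ_ZSU,U'\>.
\end{equation}
Suppose that $U_1,U_2\in L_{-1/4}$ and $Z\in L_{-1}$ are principal, with principal curvatures $\la_1,\la_2,\nu$, and that $\<\rJ_ZU_1,U_2\>\ne0$. Then \eqref{eq:Codazzi} and \eqref{eq:conn} give
\begin{equation}\label{eq:pair}
  4\la_1\la_2-2\nu(\la_1+\la_2)+1=0.
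\end{equation}
Call a subspace $E\subset L_{-1/4}$ \emph{$Z$-isotropic} if $\rJ_ZE\perp E$. If the $\la$-eigenspace of $S$ in $L_{-1/4}$ is not $Z$-isotropic, then $4\la(\nu-\la)=1$, and so, by \eqref{eq:diff},
\begin{equation}\label{eq:noniso}
  H=\nu-2\la,\qquad \nu\la>0.
\end{equation}
Hence for each principal $Z$, at most one eigenspace fails to be $Z$-isotropic. Write $L_{-1/4}=E\oplus E'$, where $E$ is an eigenspace of $S$ of the largest dimension. Then $S$ equals $\la$ on $E$ and $\la'=H-\la$ on $E'$, and the dimensions satisfy $k\ge k'\ge0$.

Suppose that $k>k'$. Then $E$ is not $Z$-isotropic for any $Z\ne0$, so $\nu=H+2\la$ is the only principal curvature on $L_{-1}$, and $\rJ_ZE'\subset E$. If $k'>0$, then \eqref{eq:pair} holds for both $(\la,\la)$ and $(\la,\la')$, which gives $\nu=2\la$, that is, $H=0$. So $k'H=0$ in any case, and
\[
  \nu-2\la=H=\Tr S=(\dim\gz)\,\nu+(k-k')\la.
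\]
This contradicts $\nu\la>0$.

So $k=k'$. For each principal $Z\ne0$ one of $E,E'$ is $Z$-isotropic, and hence $\rJ_Z$ interchanges them. A product of three or seven such operators cannot be $\pm\id$, so $\dim\gz=1$ by Remark~\ref{rem:sym}. The trace of $S$, \eqref{eq:pair} and \eqref{eq:diff} now give
\[
  \nu=(1-k)H,\qquad 4\la\la'=2\nu H-1,\qquad \nu^2-\nu H+\la\la'=\tfrac34.
\]
Thus $\la\la'<0$ and $(k-1)(2k-1)H^2=2$. It follows that $k\ge2$ and that the principal curvatures are constant.

By \eqref{eq:Codazzi}, the form $\<(\nabla_US)U',U''\>$ is totally symmetric on $L_{-1/4}$. It vanishes when two arguments lie in the same eigenspace of $S$, and hence it vanishes identically. So $\nabla_UX\perp E'$ for every $U\in L_{-1/4}$ and every section $X$ of $E$. As $k\ge2$, we can choose unit sections $X$ of $E$ and $X'$ of $E'$ with $X'\perp\rJ_ZX$, where $Z$ spans $L_{-1}$. By \eqref{eq:conn}, the fields $\nabla_XX$, $\nabla_{X'}X$ and $[X',X]$ lie in $L_{-1/4}$, and so the first two are sections of $E$. Consequently, each term of
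\[
  R(X',X)X=\nabla_{X'}\nabla_XX-\nabla_X\nabla_{X'}X-\nabla_{[X',X]}X
\]
is orthogonal to $X'$. But by the Gauss equation, $R(X',X,X,X')=\tR(X',X,X,X')+\la\la'<0$. This last contradiction proves Theorem~\ref{th:main}. \qed

\end{document}
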